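\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\head}[1]{\bigskip\noindent\textbf{\large #1}\par\medskip}

\begin{document}

\title{A Short Proof of Regularity for the Boltzmann Equation\\ in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Guo, Kim, Tonon and Trescases on the cutoff Boltzmann equation in a strictly convex domain: weighted $C^1$ regularity away from the grazing set for diffuse, specular and bounce-back reflection, and $W^{1,p}$ and weighted $W^{1,p}$ regularity for diffuse reflection. The derivatives of a specular trajectory are controlled by one scalar quantity, which grows by a factor $1+O(\tau)$ over a flight of duration $\tau$. A modified weight replaces the stochastic cycles, and the non-local to local estimate becomes a pointwise inequality. An example shows that the auxiliary bound on $\partial_tf$ in the bounce-back theorem requires an arbitrarily small loss in its Gaussian exponent.
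\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The walls of a container limit the smoothness of a rarefied gas inside it. Write the particle density as $F=\sqrt\mu f\ge0$, with $\mu=e^{-|v|^2/2}$. The Boltzmann equation then reads
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=\Gamma(f,f):=\Gamma_+(f,f)-\nu[f]f,\qquad f(0)=f_0,
\end{equation}
where
\[
\Gamma_+(g,h)=\iint_{\R^3\times\mathbb S^2}B\sqrt{\mu(u)}\,g(u')h(v')\,d\omega\,du,\qquad
\nu[g]=\iint_{\R^3\times\mathbb S^2}B\sqrt{\mu(u)}\,g(u)\,d\omega\,du .
\]
Here $v'=v-[(v-u)\cdot\omega]\omega$, $u'=u+v-v'$, and $B=|v-u|^\kappa q_0(\frac{v-u}{|v-u|}\cdot\omega)$, with $0\le\kappa\le1$ and $0\le q_0(s)\le C|s|$.

The container is a bounded convex domain $\Omega=\{\xi<0\}\subset\R^3$, with $\xi$ smooth and $\nabla^2\xi$ positive definite on $\bar\Omega$. Near $\partial\Omega$ put $n=\nabla\xi/|\nabla\xi|$; elsewhere $n$ is any unit vector. The phase boundary $\gamma=\partial\Omega\times\R^3$ carries the measure $|n\cdot v|\,dS\,dv$. It splits into $\gamma_+$, $\gamma_-$ and the grazing set $\gamma_0$ according to the sign of $n\cdot v$. On $\gamma_-$ we impose one of three conditions.

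\smallskip
\noindent\textit{(i) Diffuse:} $f=\sqrt\mu\,\rho[f]$, where $\rho[f]=c_\mu\int f\sqrt\mu\,(n\cdot u)_+\,du$ and $\rho[\sqrt\mu]=1$.

\noindent\textit{(ii) Specular:} $f(t,x,v)=f(t,x,v-2(n\cdot v)n)$.

\noindent\textit{(iii) Bounce-back:} $f(t,x,v)=f(t,x,-v)$.
\smallskip

Guo \cite{G} proved that solutions are continuous off $\gamma_0$, and Kim \cite{K} showed that this needs convexity. Guo, Kim, Tonon and Trescases \cite{GKTT} estimated the first derivatives in terms of the kinetic distance
\[
\alpha(x,v)=(v\cdot\nabla\xi)^2-2\xi\,\nabla^2\xi[v,v].
\]
Their method has since been extended to force fields \cite{Cao,CaK,CKL} and to steady states \cite{CK}. This note reproves their regularity results, Theorems 1--5 in the arXiv version, without using any result of that paper. We do not revisit their counterexamples.

Put $a=\sqrt\alpha$ and $\D=\{a>0\}$, the complement of $\gamma_0\cup\{v=0\}$ in $\bar\Omega\times\R^3$. For $(x,v)\in\D$ let $\tb(x,v)=\max\{s\ge0:x-sv\in\bar\Omega\}$, and set
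\[
\tau=\tb(x,v)+\tb(x,-v),\qquad t_*=\min\{\tb(x,v),\tb(x,-v)\}.
\]
Thus $\tau$ is the duration of the chord through $(x,v)$, and $t_*$ is the time to its nearer end. Solutions are mild: the equation is integrated along almost every chord. We write $\nabla=(\nabla_x,\nabla_v)$ for the weak gradient, $\jv=(1+|v|^2)^{1/2}$, $e_\theta=e^{-\theta|v|^2}$ and $\partial_tf_0=-v\cdot\nabla_xf_0+\Gamma(f_0,f_0)$. Suprema are essential and include boundary values.

In Theorems \ref{diffuse}, \ref{specular}, \ref{bb} and \ref{C1} we assume that $f_0$ satisfies the boundary condition, that the norms of $f_0$ which appear are finite, and that $f$ is a solution with
\begin{equation}\label{H}
0\le f\le Me_\theta\quad\text{on }[0,T],\qquad M\ge1,\quad 0<\theta<\tfrac14 .
\end{equation}
Constants may depend on $\Omega$, $B$, the exponents and an upper bound for $T$, but not on $M$ or $f_0$. The rate $\lambda$ has the form $CM^N$.

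Hypothesis \eqref{H} covers both settings of \cite{GKTT}. For data of any size with $0\le f_0\le M_0e_{\theta_0}$, Lemma \ref{local} gives \eqref{H} for every $\theta<\theta_0$, with $M\lesssim1+M_0$ and $T=T(M_0)$. Shortening $T$ so that $\lambda T\le1$ gives the local estimates of \cite{GKTT}.

For global existence near $\mu$ we quote, as \cite{GKTT} does, the following result (\cite[Theorems 2 and 3]{G}, and \cite{EGKM} for diffuse reflection). Let $F_0=\mu+\sqrt\mu g_0\ge0$ with $\|g_0/e_{\theta_0}\|_\infty$ small, and let $F_0$ have the mass of $\mu$. In cases (ii) and (iii) let it also have the energy of $\mu$. In case (ii) let $\xi$ be analytic and let the angular momentum about any axis of symmetry of $\Omega$ vanish. Then there is a global solution $F=\mu+\sqrt\mu g\ge0$ with $\sup_t\|g/e_\theta\|_\infty\lesssim\|g_0/e_{\theta_0}\|_\infty$ for $\theta<\theta_0$. Mass and energy can always be normalized by rescaling. For these solutions \eqref{H} holds for all $T$, so the estimates below hold for all time, both for $f$ and for $g=f-\sqrt\mu$.

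\head{1. Diffuse reflection}

\begin{theorem}\label{diffuse}
Assume (i). Let either $1<p<\infty$, $\beta\ge0$ and $\frac{p-2}{2p}<\beta<\frac{p-1}{2p}$, or $p=\infty$ and $\beta=\frac12$. Then for $0\le t\le T$,
\[
\|\alpha^\beta\nabla f(t)\|_p+\|\alpha^\beta\nabla f\|_{L^p((0,t)\times\gamma)}\lesssim e^{\lambda t}\big(\|\alpha^\beta\nabla f_0\|_p+M^3\big).
\]
\end{theorem}

For $p<2$ we may take $\beta=0$, so this contains the estimates of \cite[Theorems 1 and 2]{GKTT}. Their factor $e^{-\varpi\jv t}$ is not needed.

Following \cite{GKTT}, we recover the normal derivative on $\gamma_-$ from the equation. We then multiply the weight by
\begin{equation}\label{Theta}
\Theta=1+\Lambda\min(\tb,1),\qquad\Lambda\gg1 .
\end{equation}
This factor equals $1$ on $\gamma_-$ and is large on most of $\gamma_+$, so one reflection is a contraction for every $p$. Modified weights are a known device for diffuse walls; see \cite{Be,CM}. We also replace $a$ by a comparable quantity that is constant on chords, as in \cite{CKL}.

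\head{2. The non-local to local estimate}

The differentiated collision operator is bounded by $Kh(v)=\int k(v,u)h(u)\,du$, where
\[
k(v,v+\eta)=\frac{e^{-c|\eta|^2-c|v\cdot\eta|}}{|\eta|+|v\cdot\eta|}
\]
and $c>0$ is small. Put $\Psi=\min(\tau,1)/t_*$.

\begin{lemma}\label{nonlocal}
Let $\sigma>0$, $j\in\{0,1\}$ and $j+2\sigma<2$. Let $W=\jv^be^{b'\jv}$, with $b,b'$ in a bounded set. For $x\in\Omega$ and $v\ne0$,
\begin{equation}\label{NL}
\int k(v,u)\frac{W(u)\,du}{|u|^j\,a(x,u)^{1+2\sigma}}\lesssim\frac{W(v)\,\Psi(x,v)^\sigma}{\jv\,|v|^j\,a(x,v)^{2\sigma}} .
\end{equation}
Along any succession of chords, for intervals $I$ with $|I|\le1$ and for $\lambda\ge1$,
\begin{equation}\label{NLt}
\int_I\Psi^\sigma ds\lesssim|I|^{1-\sigma},\qquad\int_0^te^{-\lambda(t-s)}\Psi^\sigma ds\lesssim\lambda^{\sigma-1}.
\end{equation}
\end{lemma}

The gain of one power of $a$ after time integration was discovered in \cite{GKTT}; related chord integrals appear in \cite{CCHS,CK}. The present form needs no counting of bounces. Its extra factor $\jv^{-1}$ lets the scalar rate $\lambda$ supply all the smallness.

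\head{3. Specular reflection}

\begin{theorem}\label{specular}
Assume (ii), and let $1<\beta<\frac32$ and $b\in\R$. There is $\varpi=\varpi(\Omega)$ such that for $0\le t\le T$,
\begin{multline*}
\Big\|e^{-\varpi\jv t}\frac{\alpha^\beta}{\jv^{b+1}}\nabla_xf(t)\Big\|_\infty+\Big\|e^{-\varpi\jv t}\frac{|v|\alpha^{\beta-\frac12}}{\jv^b}\nabla_vf(t)\Big\|_\infty\\
\lesssim e^{\lambda t}\Big(\Big\|\frac{\alpha^{\beta-\frac12}}{\jv^b}\nabla_xf_0\Big\|_\infty+\Big\|\frac{|v|^2\alpha^{\beta-1}}{\jv^b}\nabla_vf_0\Big\|_\infty+M^3\Big).
\end{multline*}
\end{theorem}

The geometric input is the following.

\begin{theorem}\label{cycles}
Let $(X(s),V(s))$ be the specular trajectory through $(x,v)\in\D$ at time $t$, and let $L=Ce^{C|v||t-s|}$ with $C=C(\Omega)$ large. The bounce times are locally finite, and $L^{-1}\le a(X,V)/a(x,v)\le L$. If $s$ is not a bounce time, then, with $a=a(x,v)$,
\[
|\partial_xX|\le L\frac{|v|}{a},\qquad|\partial_vX|\le\frac{L}{|v|},\qquad|\partial_xV|\le L\frac{|v|^3}{a^2},\qquad|\partial_vV|\le L\frac{|v|}{a}.
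\]
\end{theorem}

This is the longest proof in \cite{GKTT}. It uses moving charts, products of $7\times7$ matrices and a separate ODE argument, and a matrix method is still used in \cite{CaK}. We start instead from a classical fact \cite{La,Me}: the billiard map is smooth up to grazing, where it approximates the geodesic flow of $\partial\Omega$. After the geodesic motion is subtracted from a variation, the single quantity \eqref{E} obeys a discrete Gronwall inequality. We know of no earlier proof along these lines.

\head{4. Bounce-back reflection}

\begin{theorem}\label{bb}
Assume (iii), and let $0<\theta'<\theta$. Then for $0\le t\le T$,
\[
\Big\|\frac{\alpha}{\jv^2}\nabla_xf(t)\Big\|_\infty+\Big\|\frac{|v|\alpha^{1/2}}{\jv^2}\nabla_vf(t)\Big\|_\infty+\Big\|\frac{\partial_tf(t)}{e_{\theta'}}\Big\|_\infty
\lesssim e^{\lambda t}\Big(\|\nabla f_0\|_\infty+\Big\|\frac{\partial_tf_0}{e_\theta}\Big\|_\infty+M^3\Big).
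\]
\end{theorem}

The idea of trading the worst spatial derivative for $\partial_tf$ comes from \cite{GKTT}. The gradient bounds here are stronger than those of \cite[Theorem 5]{GKTT}. That theorem, however, prints the bound on $\partial_tf$ with the Gaussian exponent of the data. We do not obtain this for large data, and the Appendix shows that it is false. It does hold near $\mu$, as we also show there.

\head{5. Continuity of the derivatives}

\begin{theorem}\label{C1}
Assume the hypotheses of Theorem \ref{diffuse} with $p=\infty$, of Theorem \ref{specular}, or of Theorem \ref{bb}. If $f_0\in C^1(\D)$ and $\partial_tf_0$ satisfies the boundary condition, then $f\in C^1([0,T]\times\D)$. If $f_0$ is also $C^1$ near $\Omega\times\{0\}$, then $f$ is $C^1$ everywhere off $\gamma_0$.
\end{theorem}

The condition on $\partial_tf_0$ is, in each case, the second compatibility condition of \cite{GKTT}.

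\section{Preliminaries}

Convexity gives
\begin{equation}\label{a}
a\simeq|n\cdot v|+|\xi|^{1/2}|v|\lesssim|v|,\qquad|v|\tau\lesssim1 .
\end{equation}

\begin{lemma}\label{chord}
On $\D$ we have $a\simeq|v|^2\tau$ and $|\xi|\simeq a\,t_*$.
\end{lemma}

\begin{proof}
The function $\phi(s)=\xi(x+sv)$ vanishes at both ends of the chord, and $\phi''\simeq|v|^2$. Hence $|\phi(0)|\simeq|v|^2\tau t_*$ and $|\phi'|\lesssim|v|^2\tau$, with $|\phi'|\simeq|v|^2\tau$ at the ends. Now $a^2=\phi'(0)^2+2|\phi(0)|\phi''(0)\lesssim|v|^4\tau^2$. The first term gives the reverse inequality when $t_*/\tau$ is small, and the second gives it otherwise.
\end{proof}

In particular, chords meet the wall transversally, so $\tb$ is smooth on $\D$.

Conservation of energy in a collision gives, for $\vartheta\ge0$,
\begin{equation}\label{gauss}
\Gamma_+(e_\vartheta,e_\vartheta)\lesssim\jv^\kappa e_\vartheta,\qquad\text{and also}\qquad|\nu[h]|\lesssim\jv^\kappa\|h\|_\infty .
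\end{equation}
We need the following form of Grad's classical estimate.

\begin{lemma}\label{grad}
For $0<\theta<\frac14$ we have $|\Gamma_+(e_\theta,h)|+|\Gamma_+(h,e_\theta)|+\jv e_\theta|\nu[h]|\lesssim K|h|$.
\end{lemma}

\begin{proof}
We may take $q_0(s)=|s|$. Then $B\,d\omega$ distributes $v'$ uniformly on the sphere with diameter $[u,v]$, so the first two terms are equal. Use Carleman's variables $v'=v+\eta$, $u'=v+\zeta$, with $\zeta\perp\eta$. Then $d\omega\,du=2|\eta|^{-2}d\zeta\,d\eta$ and $B\le|\eta||\zeta|^{\kappa-1}$. Let $s=v\cdot\eta/|\eta|$, and let $v_\perp$ be the projection of $v$ on $\eta^\perp$. We have
\[
|u|^2+|u'|^2=2|v_\perp+\zeta|^2+s^2+(s+|\eta|)^2\ge2|v_\perp+\zeta|^2+\tfrac13(s^2+|\eta|^2).
\]
Integration in $\zeta$ leaves a kernel $\lesssim|\eta|^{-1}e^{-\theta(s^2+|\eta|^2)/3}$. This is $\lesssim k$, because $2|v\cdot\eta|\le s^2+|\eta|^2$ and $|\eta|+|v\cdot\eta|=|\eta|(1+|s|)$. The kernel of the third term is Gaussian in $(u,v)$, hence also $\lesssim k$.
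\end{proof}

All estimates are proved for one iteration, truncated so that it converges on the whole of $[0,T]$. For $g\ge0$ put $\tilde g=\min(g,Me_\theta)$, and let $g^+$ solve
\begin{equation}\label{it}
(\partial_t+v\cdot\nabla_x+\nu)g^+=H,\qquad\nu=\nu[\tilde g],\quad H=\Gamma_+(\tilde g,\tilde g),\quad g^+(0)=f_0 .
\end{equation}
In cases (ii) and (iii), $g^+$ satisfies the boundary condition itself. In case (i) we prescribe $g^+=\sqrt\mu\,\rho[\tilde g]$ on $\gamma_-$. We solve by integrating along trajectories; for (ii) this uses Theorem \ref{cycles}, whose proof needs only Lemma \ref{chord}. Since $\nu\ge0$, \eqref{gauss} gives
\begin{equation}\label{size}
0\le g^+\lesssim M^2\jv e_\theta,\qquad|H-\nu g^+|\lesssim M^3\jv^2e_\theta .
\end{equation}
A solution satisfying \eqref{H} is a fixed point of $g\mapsto g^+$.

Let $\Theta$ be given by \eqref{Theta} in case (i), and take $\Lambda=0$ otherwise. Along chords, $0\le v\cdot\nabla_x\Theta\le\Lambda$. By Lemma \ref{chord},
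\begin{equation}\label{big}
\Theta\gtrsim1+\Lambda\min(1,\,n\cdot v/|v|^2)\quad\text{on }\gamma_+ .
\end{equation}
For $0<\theta'<\vartheta<\frac14$ put $\epsilon=(\vartheta-\theta')/T$ and
\[
\|h\|_*=\sup\,\Theta\,e^{(\vartheta-\epsilon t)|v|^2-\lambda t}|h| .
\]

\begin{lemma}\label{local}
(a) Let $\vartheta<\theta$ and $\lambda\ge CM^4$. If $g_1^+,g_2^+$ obey \eqref{size}, possibly with different initial data, then
\[
\|g_1^+-g_2^+\|_*\le\|(g_1^+-g_2^+)(0)\|_*+\tfrac12\|g_1-g_2\|_* .
\]
In particular the iterates converge to $f$, and $f$ is unique.

(b) If $0\le f_0\le M_0e_{\theta_0}$ and $0<\theta<\theta_0<\frac14$, there is a solution satisfying \eqref{H} with $M\lesssim1+M_0$ and $T=c/(1+M_0)$.
\end{lemma}

\begin{proof}
Let $(\partial_t+v\cdot\nabla_x+\nu)h=G$ with $\nu\ge0$. Suppose that $h$ satisfies (ii) or (iii), or that $h=\sqrt\mu\,\rho[h_1]$ on $\gamma_-$. In the last case, \eqref{big} and dominated convergence let us fix $\Lambda$ so that the weighted incoming values are at most $\frac14\|h_1\|_*$. For $\lambda\ge2\Lambda$ the weight decays along trajectories at a rate of at least $\epsilon|v|^2+\lambda/2$. Therefore
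\begin{equation}\label{sup}
\|h\|_*\le\|h(0)\|_*+\tfrac14\|h_1\|_*+C\big(\lambda^{-1}+(\epsilon\lambda)^{-1/2}\big)\|G/\jv\|_*,
\end{equation}
where $h_1=0$ in cases (ii) and (iii).

For (a) take $h=g_1^+-g_2^+$ and
\[
G=\Gamma_+(\tilde g_1,\tilde g_1)-\Gamma_+(\tilde g_2,\tilde g_2)-\nu[\tilde g_1-\tilde g_2]\,g_2^+ .
\]
By \eqref{gauss} and \eqref{size}, $\|G/\jv\|_*\lesssim M^2\|g_1-g_2\|_*$, and (a) follows.

For (b) take $\vartheta=\theta_0$, $\theta'=\theta$ and $\lambda=1/T$. Then \eqref{sup} gives $\|g^+\|_*\le C_0M_0+\frac14\|g\|_*+CT\|g\|_*^2$. For $T=c/(1+M_0)$, the iterates starting from $0$ stay in the ball $\|g\|_*\le2C_0M_0$. With $M=1+2eC_0M_0$ the truncation never acts, and by (a) they converge to a solution.
\end{proof}

\section{The in-flow problem and its traces}

\begin{lemma}\label{inflow}
Let $g$ solve $(\partial_t+v\cdot\nabla_x+\nu)g=H$, with $g(0)=f_0$ and $g=\varphi$ on $\gamma_-$. Suppose that on bounded sets $\nu,H,f_0,\varphi$ are bounded and $\nabla\nu,\nabla H,\nabla f_0$ are integrable. Suppose also that $\varphi\in W^{1,1}_{\rm loc}([0,T]\times\gamma_-)$ and $\varphi(0)=f_0|_{\gamma_-}$.

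Then $g$ is $W^{1,1}_{\rm loc}$ on $[0,T]\times\D$. Its outgoing values are $W^{1,1}_{\rm loc}$ on $[0,T]\times\gamma_+$ and equal $f_0$ at $t=0$. Along almost every chord, $P=(P_x,P_v)=\nabla g$ is absolutely continuous and satisfies
\begin{equation}\label{ode}
\dot P_x+\nu P_x=S_x,\qquad\dot P_v+\nu P_v=S_v-P_x,\qquad P(0)=\nabla f_0,
\end{equation}
where $S=\nabla H-g\nabla\nu$. At both ends of the chord, the differential of the boundary values is
\begin{equation}\label{trace}
d(g|_\gamma)=(H-\nu g-v\cdot P_x)\,dt+P_x\cdot dx+P_v\cdot dv .
\end{equation}
\end{lemma}

\begin{proof}
With $t_0=\max(0,t-\tb)$ and $X(s)=x-(t-s)v$,
\[
g(t,x,v)=e^{-\int_{t_0}^t\nu}g(t_0,X(t_0),v)+\int_{t_0}^te^{-\int_s^t\nu}H(s,X(s),v)\,ds .
\]
For smooth data this is smooth on each side of the hypersurface $\{t=\tb\}$, and \eqref{ode} and \eqref{trace} follow from the chain rule. The derivatives involve $\nabla f_0$, $d\varphi$, the values and traces of $\nu$ and $H$, and chord integrals of $\nabla\nu$ and $\nabla H$, with locally bounded coefficients.

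For general data take smooth, locally bounded approximations converging in the stated norms; the traces then converge in $L^1$. The parametrization $(s,y,v)\mapsto(y+sv,v)$, $(y,v)\in\gamma_\pm$, has Jacobian $|n\cdot v|$, which is locally bounded below. So all these terms converge in $L^1_{\rm loc}$, in the bulk and on $\gamma_+$. This proves the assertions on each side of $\{t=\tb\}$. The two traces on that hypersurface agree because $\varphi(0)=f_0|_{\gamma_-}$, so it carries no singular derivative.
\end{proof}

Under (ii) or (iii) the outgoing values supply the next incoming data. A small bundle of trajectories in $\D$ makes finitely many bounces, so the lemma applies chord after chord. If $g$ satisfies (ii) or (iii), then so does $H-\nu g^+$ in \eqref{it}, because $\Gamma_+$ and $\nu$ commute with orthogonal maps of $v$.

Suppose that $e_\varepsilon\nabla g$ is integrable for every $\varepsilon>0$. We have $|\nabla_x\tilde g|\le|\nabla_xg|$ and $|\nabla_v\tilde g|\le|\nabla_vg|+CM|v|e_\theta$. Differentiate $H$ and $\nu$ with $u-v$ held fixed. Lemma \ref{grad}, \eqref{gauss} and \eqref{size} show that the source in the equation for $\nabla g^+$ satisfies
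\begin{equation}\label{S}
|S_x|\lesssim M^2K|\nabla_xg|,\qquad|S_v|\lesssim M^2K|\nabla_vg|+M^3e_c ,
\end{equation}
and that $\nu,H$ meet the hypotheses of Lemma \ref{inflow}. Each gradient norm used below implies this integrability of $e_\varepsilon\nabla g$, since by \eqref{a} the function $e_\varepsilon a^{-q}$ is integrable on $\Omega\times\R^3$ for $q<3$. The set $\{v=0\}$ is removable for bounded functions.

\section{The non-local to local estimate}

\begin{proof}[\textbf{Proof of Lemma \ref{nonlocal}}]
Since $W(u)/W(v)\lesssim e^{c|u-v|^2/2}$, we may take $W=1$ after reducing $c$. Put $d=|\xi(x)|^{1/2}$. We bound the left side of \eqref{NL} by
\begin{equation}\label{goal}
C|v|^{-j-\sigma}\jv^{-1-\sigma}d^{-2\sigma}.
\end{equation}
This suffices, because $d^2\simeq at_*$ and $a/(\jv|v|)\lesssim\min(\tau,1)$ by Lemma \ref{chord} and \eqref{a}.

\smallskip\noindent\textit{Step 1. The region $|v|/2\le|u|\le2|v|$.} Write $v=v_nn+v_\parallel$ with $v_\parallel\perp n$. For every $r$,
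\begin{equation}\label{plane}
\int_{u\cdot n=r}k(v,u)\,du_\parallel\lesssim\langle v_\parallel\rangle^{-1}e^{-c(r-v_n)^2}.
\end{equation}
For $|v_\parallel|\le1$ this follows from $k\le|\eta|^{-1}e^{-c|\eta|^2}$. Otherwise use as coordinates $s=v\cdot\eta$ and the component $\eta_2$ orthogonal to $n$ and $v_\parallel$. The Jacobian is $|v_\parallel|^{-1}$, and $e^{-c\eta_2^2-c|s|}/(|\eta_2|+|s|)$ is integrable.

Let $A(r)$ be the part of the integral \eqref{plane} that lies in our region. Since $|\eta|\le3|v|$ there, also $A\lesssim|v|$. Using $\jv\lesssim\langle v_\parallel\rangle(1+|r|+|r-v_n|)$ we get
\[
A(r)\lesssim|v|\jv^{-2}\big(1+|r|e^{-c(r-v_n)^2}\big).
\]
As $a(x,u)\gtrsim|r|+d|v|$, the region contributes at most
\[
C|v|^{-j}\int\frac{A(r)\,dr}{(|r|+d|v|)^{1+2\sigma}}\lesssim|v|^{1-j}\jv^{-2}(d|v|)^{-2\sigma},
\]
which is bounded by \eqref{goal}.

\smallskip\noindent\textit{Step 2. The remaining region.} Here $|\eta|\simeq|u|+|v|$. In polar coordinates $u=\varrho\omega$ we have $a(x,u)\gtrsim\varrho(|\omega\cdot n|+d)$, so the contribution is at most
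\[
Cd^{-2\sigma}e^{-c'|v|^2}\int_0^\infty\frac{\varrho^{1-j-2\sigma}e^{-c'\varrho^2}}{\varrho+|v|}\,d\varrho .
\]
If $j=0$, use $\varrho+|v|\ge\varrho^{1-\sigma}|v|^\sigma$ and $\sigma<1$. If $j=1$, use $\varrho+|v|\ge|v|$ and $2\sigma<1$. Both give \eqref{goal}.

\smallskip\noindent\textit{Step 3. Time integration.} A piece of a chord of duration $\ell$ contributes at most $C\min(\tau,1)^\sigma\ell^{1-\sigma}$ to $\int\Psi^\sigma ds$. The complete chords in $I$ therefore contribute at most $C|I|$ in total, and there are at most two incomplete ones. This proves the first bound in \eqref{NLt}. The second follows by cutting $[0,t]$ into intervals of length $1/\lambda$.
\end{proof}

\section{Diffuse reflection}

\begin{proof}[\textbf{Proof of Theorem \ref{diffuse}}]
Let $\Lambda\ge1$ and $\lambda\ge2\Lambda+2$; implicit constants do not depend on them. Put
\[
w=\Theta e^{-\lambda t}(|v|^2\tau)^{2\beta},\qquad\|P\|=\sup_t\|wP(t)\|_p+\|wP\|_{L^p((0,T)\times\gamma_+)} .
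\]
The last factor of $w$ is constant on chords and comparable to $\alpha^\beta$. Let $g$ be an iterate to which Lemma \ref{inflow} applies, with $P=\nabla g$ of finite norm. Put $\rho=\rho[\tilde g]$ and $P^+=\nabla g^+$. Let $p'$ be the conjugate exponent.

\smallskip\noindent\textit{Step 1. The boundary.} Differentiation in $(t,x)\in[0,T]\times\partial\Omega$ gives
\begin{equation}\label{drho}
d\rho=c_\mu\int_{n\cdot u>0}\big\{(n\cdot u)\,d\tilde g+\tilde g\,u\cdot dn\big\}\sqrt\mu\,du .
\end{equation}
To justify this, first replace $(n\cdot u)_+$ by $(n\cdot u-\varepsilon)_+$. By \eqref{trace} and \eqref{size},
\[
|d\rho|\lesssim M^3+\int|P|\,\mu^{1/4}(n\cdot u)_+\,du .
\]
H\"older's inequality gives
\begin{equation}\label{out}
\|e^{-\lambda t}d\rho\|_{L^p((0,T)\times\partial\Omega)}\lesssim M^3+\varepsilon_\Lambda\|P\|,\qquad
\varepsilon_\Lambda^{p'}=\sup_x\int_{n\cdot u>0}\frac{(n\cdot u)^{1-2\beta p'}\mu^{p'/4}}{\Theta^{p'}}\,du .
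\end{equation}
Since $2\beta p'\le1$, \eqref{big} shows that $\varepsilon_\Lambda\to0$ as $\Lambda\to\infty$.

Also $\rho(0)=\rho[f_0]$, so Lemma \ref{inflow} applies to $g^+$. On $\gamma_-$, \eqref{trace} says that
\begin{equation}\label{in}
P_v^+=\rho\nabla_v\sqrt\mu,\qquad(P_x^+)_\parallel=\sqrt\mu\,\nabla_\parallel\rho,\qquad v\cdot P_x^+=H-\nu g^+-\sqrt\mu\,\partial_t\rho .
\end{equation}
Hence $|n\cdot v||P^+|\lesssim e_c(|d\rho|+M^3)$ there. The function $|n\cdot v|^{2\beta-1}e_c$ belongs to $L^p(|n\cdot v|\,dv)$, because $\beta>\frac{p-2}{2p}$, or $\beta=\frac12$ when $p=\infty$. As $\Theta=1$ on $\gamma_-$,
\[
\|wP^+\|_{L^p((0,T)\times\gamma_-)}\lesssim\|e^{-\lambda t}d\rho\|_p+M^3 .
\]

\smallskip\noindent\textit{Step 2. The bulk.} By \eqref{ode}, $U=w|P^+|$ satisfies $\dot U+\frac\lambda2U\le w|S|$ along chords.

Let $p<\infty$. By \eqref{a}, $a(x,v)/a(x,u)\lesssim1+|v-u|/|n\cdot u|$. Since $2\beta p'<1$, \eqref{plane} gives $\int k\,(w(v)/w(u))^{p'}du\lesssim\Lambda^{p'}$. Together with $\int k\,dv\lesssim1$, H\"older's inequality and \eqref{S}, this yields
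\[
\|wS\|_p\lesssim\Lambda M^2\|wP\|_p+\Lambda M^3 .
\]
Young's inequality gives $\frac{d}{ds}U^p\le(2/\lambda)^{p-1}(w|S|)^p$, which we integrate over all chords.

If $p=\infty$, then $|P|\lesssim\|P\|e^{\lambda t}\jv a^{-2}$. Lemma \ref{nonlocal} with $j=0$, $\sigma=\frac12$ gives $w|S|\lesssim\Lambda M^2\|P\|\Psi^{1/2}+\Lambda M^3$. We integrate along each chord and use \eqref{NLt}.

In both cases we obtain
\begin{equation}\label{close}
\|P^+\|\lesssim\Lambda\big(\|\alpha^\beta\nabla f_0\|_p+M^3\big)+\|e^{-\lambda t}d\rho\|_p+\Lambda M^2\lambda^{-q}\sup_t\|wP\|_p,
\end{equation}
with $q=1/p'$ for $p<\infty$ and $q=\frac12$ for $p=\infty$. Insert \eqref{out}, and choose first $\Lambda$ and then $\lambda$. This gives
\[
\|P^+\|\le C\big(\|\alpha^\beta\nabla f_0\|_p+M^3\big)+\tfrac12\|P\| .
\]

\smallskip\noindent\textit{Step 3. The first iterate and the limit.} Fix a ball $\mathbb B$ with closure in $\Omega$. For the first iterate take $\nu=H=0$ and incoming data $\sqrt\mu\,\rho^0$, where
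\[
\rho^0(t,x)=\frac{(1-t)_+}{|\mathbb B|}\int_{\mathbb B}\frac{f_0}{\sqrt\mu}\big(x+t(y-x),\,y-x\big)\,dy .
\]
The boundary condition for $f_0$ gives $\rho^0(0)=\rho[f_0]$. On the chords involved, $a\simeq1$, and the Jacobian of $(t,x,y)\mapsto(x+t(y-x),y-x)$ is comparable to $1$. So $d\rho^0\in L^p$, and the first iterate has finite norm by \eqref{close}.

The norms of the iterates thus have upper limit at most $2C(\|\alpha^\beta\nabla f_0\|_p+M^3)$. The iterates converge to $f$ by Lemma \ref{local}. Weak compactness gives the bulk bound for $\nabla f$ and the corresponding bound for $d\rho[f]$. Now Lemma \ref{inflow}, Step 1 and \eqref{close} apply to $f=f^+$ and give the bounds on $\gamma_\pm$.
\end{proof}

\section{Specular reflection}

\begin{proof}[\textbf{Proof of Theorem \ref{cycles}}]
By reversibility we may run the trajectory forward from time $0$. By the scaling $X(s;x,cv)=X(cs;x,v)$ we may take $|v|=1$; nearby velocities need not have unit length. For a variation $(\delta X,\delta V)$ put $N=|\delta X|+a|\delta V|$. It suffices to prove the bound on $a(s)$ and
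\begin{equation}\label{N}
N(s)\lesssim e^{Cs}N(0)/a(0).
\end{equation}

\smallskip\noindent\textit{Step 1. One flight.} Let the particle leave $y\in\partial\Omega$ at time $t$ with velocity $v=w-rn(y)$, where $w\perp n(y)$ and $r>0$. Put $z=(y,w)\in T\partial\Omega\subset\R^6$, and let $(t',z',r')$ describe the next departure. By Lemma \ref{chord}, $r\simeq r'\simeq\tau\simeq a$.

The flight time solves
\[
0=\frac{\xi(y+\tau v)}{\tau}=\int_0^1v\cdot\nabla\xi(y+s\tau v)\,ds .
\]
The $\tau$-derivative of the last integral is $\int_0^1s\,\nabla^2\xi[v,v]\,ds\gtrsim1$. By the implicit function theorem, $\tau$ is a smooth function of $(z,r)$ \emph{up to and including} $r=0$, where it vanishes. So are
\[
y'=y+\tau v,\qquad r'=v\cdot n(y'),\qquad w'=v-r'n(y').
\]
Put $h=\nabla^2\xi(y)[w,w]/|\nabla\xi(y)|$. Taylor expansion of $\xi(y+\tau v)$ and of $v\cdot\nabla\xi(y+\tau v)$ gives $r=\frac12h\tau+O(r^2)$ and $r+r'=h\tau+O(r^2)$. Since $w'-w=-rn(y)-r'n(y')$, we obtain
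\begin{equation}\label{map}
t'=t+\tau,\qquad r'=r+O(r^2),\qquad z'=z+\tau G(z)+O(r^2),
\end{equation}
where $G(z)=(w,-hn)$ is the geodesic vector field of $\partial\Omega$. Each remainder is $r^2$ times a smooth function of $(z,r)$, and $(z,r)$ ranges over a compact set.

In particular $|\log(r'/r)|\lesssim\tau$. Summing over the flights proves the bound on $a(s)$ and shows that bounces do not accumulate.

\smallskip\noindent\textit{Step 2. The variation over one flight.} Define
\begin{equation}\label{E}
\zeta=\delta z-G(z)\,\delta t,\qquad E=|\zeta|+|\delta r|+r|\delta t| .
\end{equation}
Then $r|\delta z|+|\delta r|\lesssim E$. Hence $\delta\tau=O(E)$, and the variation of each remainder in \eqref{map} is $O(rE)$. It follows that
\[
\delta r'-\delta r=O(rE),\qquad r'\delta t'-r\,\delta t=(r'-r)\delta t+r'\delta\tau=O(rE).
\]
Next, $G(z')=G+\tau\,DG\,G+O(r^2)$, where $G$ and its derivative $DG$ are evaluated at $z$. Therefore
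\begin{align*}
\delta z'&=\delta z+G\,\delta\tau+\tau\,DG\,\delta z+O(rE),\\
G(z')\,\delta t'&=G\,\delta t+G\,\delta\tau+\tau\,DG\,G\,\delta t+O(rE).
\end{align*}
Subtracting gives $\zeta'=\zeta+\tau\,DG\,\zeta+O(rE)$. Altogether,
\[
E'\le(1+C\tau)E .
\]
So $E$ grows by a factor of at most $Ce^{Cs}$ up to time $s$.

\smallskip\noindent\textit{Step 3. The first and last flights.} The chord through the initial point starts at $y=x+tv$, with $t=-\tb=O(r)$. The vector $\delta y=\delta x+t\,\delta v+v\,\delta t$ is tangent to $\partial\Omega$. Hence $|\delta t|\lesssim N(0)/r$, and then $|\delta y|\lesssim N(0)/r$. Also $|\delta w|+|\delta r|\lesssim|\delta v|+|\delta y|$. So initially $E\lesssim N(0)/r$.

On the chord containing time $s$ we have $V=w-rn$ and $X=y+(s-t)V$, with $s-t=O(r)$. Thus $r|\delta V|\lesssim E$, and
\[
\delta X=(\delta y-w\,\delta t)+rn\,\delta t+(s-t)\,\delta V=O(E),
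\]
because the bracket is the first component of $\zeta$. So $N(s)\lesssim E$, which proves \eqref{N}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{specular}}]
Introduce the pointwise norms
\[
|P|_0=\frac{a^{2\beta-1}|P_x|+|v|^2a^{2\beta-2}|P_v|}{\jv^b},\qquad
|P|_1=\frac{a^{2\beta}|P_x|}{\jv^{b+1}}+\frac{|v|a^{2\beta-1}|P_v|}{\jv^b},
\]
and put $\|P\|=\sup e^{-\varpi\jv t-\lambda t}|P|_1$. Start the iteration from $0$. Let $P=\nabla g$ have finite norm, and let $P^+=\nabla g^+$.

For a variation $\delta Z=(\delta X,\delta V)$ of a specular trajectory, put $\pi=P^+\cdot\delta Z$. By \eqref{ode}, $\dot\pi+\nu\pi=S\cdot\delta Z$ between bounces. At a bounce, the point of impact varies by $\delta y=\delta X+V\delta t$, so \eqref{trace} reads
\begin{equation}\label{pi}
\delta(g^+|_\gamma)=(H-\nu g^+)\,\delta t+\pi .
\end{equation}
Both $g^+$ and $H-\nu g^+$ are unchanged by the reflection. Hence $\pi$ is continuous. Since $\nu\ge0$,
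\[
|\pi(t)|\le|\nabla f_0\cdot\delta Z(0)|+\int_0^t|S\cdot\delta Z|\,ds .
\]
Inserting Theorem \ref{cycles} gives, with $\varpi=\varpi(\Omega)$,
\begin{equation}\label{flow}
|P^+(t)|_1\lesssim e^{\varpi|v|t}\sup|\nabla f_0|_0+\int_0^te^{\varpi|v|(t-s)}|S(s,X(s),V(s))|_0\,ds .
\end{equation}

Collisions recover exactly what the flow loses. Apply Lemma \ref{nonlocal} to $K|P_x|$ with $(j,\sigma)=(0,\beta-\frac12)$, and to $K|P_v|$ with $(j,\sigma)=(1,\beta-1)$. Both pairs are admissible because $1<\beta<\frac32$. By \eqref{S},
\[
|S(s)|_0\lesssim M^2\|P\|\,e^{\varpi\jv s+\lambda s}\big(\Psi^{\beta-\frac12}+\Psi^{\beta-1}\big)+M^3 .
\]
Now \eqref{flow} and \eqref{NLt} give
\[
\|P^+\|\lesssim\sup|\nabla f_0|_0+M^3+M^2\lambda^{\beta-\frac32}\|P\| .
\]
For $\lambda$ large the last term contributes at most $\frac12\|P\|$. The iterates are then uniformly bounded, and the bound passes to their limit $f$.
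\end{proof}

\section{Bounce-back reflection}

\begin{proof}[\textbf{Proof of Theorem \ref{bb}}]
Put $A=\|\nabla f_0\|_\infty+\|\partial_tf_0/e_\theta\|_\infty+M^3$, and start the iteration from $0$.

\smallskip\noindent\textit{Step 1. The time derivative.} The function $g^+-f_0$ satisfies (iii) and vanishes at $t=0$. Its derivative along trajectories is $H-\nu g^+-v\cdot\nabla_xf_0$, which is $O(A\jv^2e_\theta)$. So $|g^+(h)-f_0|\lesssim hA\jv^2e_\theta$. Lemma \ref{local}(a), applied to $g(\cdot+h)$ and $g$ on $[0,T-h]$, gives
\[
\|g^+(\cdot+h)-g^+\|_*\le CAh+\tfrac12\|g(\cdot+h)-g\|_* .
\]
Hence every iterate, and also $f$, satisfies $|\partial_tg|\lesssim Ae^{\lambda t}e_{\theta'}$.

\smallskip\noindent\textit{Step 2. The jumps.} Let $P^+=\nabla g^+$, and compare \eqref{trace} at $(x,v)$ and $(x,-v)$. At a bounce, $P_v^+$ changes sign and the tangential part of $P_x^+$ is unchanged. The quantity $J=v\cdot P_x^+=H-\nu g^+-\partial_tg^+$ is also unchanged. So, with $v$ the velocity before the bounce,
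\begin{equation}\label{jump}
P_v^+\mapsto-P_v^+,\qquad P_x^+\mapsto P_x^+-\frac{2J}{n\cdot v}\,n,\qquad|J|\lesssim Ae^{\lambda t}e_c .
\end{equation}
The trajectory through $(x,v)$ at time $t$ stays on one chord. By Lemma \ref{chord}, $a$ is constant along it up to a bounded factor. There are at most $1+t/\tau$ bounces. Since $\tau\simeq a/|v|^2\lesssim1/|v|$, the sum $\Sigma$ of the sizes of the jumps of $P_x^+$ satisfies
\[
a^2\Sigma+|v|a\tau\Sigma\lesssim Ae^{\lambda t}.
\]

Write $X(s)=x+\ell(s)v$, where $\dot\ell=\pm1$, $|\ell|\le\tau$ and $\ell(t)=0$. By \eqref{ode}, the combination $Y=\dot\ell P_v^++\ell P_x^+$ satisfies $\dot Y+\nu Y=\dot\ell S_v+\ell S_x$. Its jumps are $\ell$ times those of $P_x^+$. Therefore, with $I=\|\nabla f_0\|_\infty+\int_0^t|S|\,ds$,
\[
|P_x^+(t)|\le I+\Sigma,\qquad|P_v^+(t)|\le(1+\tau)I+\tau\Sigma .
\]

\smallskip\noindent\textit{Step 3. Conclusion.} For $P=\nabla g$ put $\|P\|=\sup e^{-\lambda t}\jv^{-2}(a^2|P_x|+|v|a|P_v|)$. Then $|P|\lesssim\|P\|e^{\lambda t}\jv^2a^{-2}$. By \eqref{S} and Lemma \ref{nonlocal} with $j=0$, $\sigma=\frac12$,
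\[
I\lesssim e^{\lambda t}\frac{\jv}{a}\big(A+M^2\lambda^{-1/2}\|P\|\big).
\]
Since $a+|v|(1+\tau)\lesssim\jv$, Step 2 gives $\|P^+\|\lesssim A+M^2\lambda^{-1/2}\|P\|$. We choose $\lambda$ large and pass to the limit as before.
\end{proof}

\section{Continuity of the derivatives}

\begin{proof}[\textbf{Proof of Theorem \ref{C1}}]
By the preceding estimates and \eqref{BE}, $f$ is locally Lipschitz on $[0,T]\times\D$. Dominated convergence in the variables $(u-v,\omega)$ shows that $\nu[f]$ and $\Gamma(f,f)$ are continuous there. It suffices to prove that $P=\nabla f$ is continuous.

\smallskip\noindent\textit{Step 1. A linear equation for $P$.} The field $P$ solves \eqref{ode} with $\nu=\nu[f]$ and
\[
S=S[P]=\Gamma_+(P,f)+\Gamma_+(f,P)-\nu[P]f+S_0 ,
\]
where $S_0$ collects the terms containing $\nabla\sqrt\mu$ and is continuous. The incoming values of $P$ are an affine function of its outgoing values. This rule is given by \eqref{trace}, \eqref{drho} and \eqref{in} in case (i), by the continuity of $\pi$ in case (ii), and by \eqref{jump} in case (iii). Its coefficients are continuous; for $J=\Gamma(f,f)-\partial_tf$ this is checked in Step 3. The rule is just the differentiated boundary condition. Since $f_0$ and $\partial_tf_0$ satisfy the boundary condition, $\nabla f_0$ obeys the rule at $t=0$.

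For a vector field $Y$, let $\mathcal AY$ solve \eqref{ode} with source $S[Y]$ and this boundary rule. In case (i) the outgoing values are taken from $Y$. The estimates of Sections 4--6 use only these relations, so $\mathcal A$ is a contraction in the norm of the relevant section. Its fixed point is $P$.

\smallskip\noindent\textit{Step 2. $\mathcal A$ preserves continuity.} Let $Y$ be continuous on $[0,T]\times\D$, with finite norm and $Y(0)=\nabla f_0$. Then $S[Y]$ is continuous for $x\in\Omega$, $v\ne0$. Indeed, dominated convergence applies once $Y$ is cut off near $u=0$. The discarded part is locally uniformly small by Lemma \ref{grad}, since $|Y|\lesssim|u|^{-q}$ there for some $q<3$.

By Lemma \ref{nonlocal}, $S[Y]$ is locally uniformly integrable along trajectories, so its integrals along them are continuous. In case (i) the integral \eqref{drho} is continuous, because $(n\cdot u)Y$ is bounded on $\gamma_+$. Thus $\mathcal AY$ is continuous, except possibly across the trajectories that start on the wall at $t=0$. There the two formulas for $\mathcal AY$ agree, because $\nabla f_0$ obeys the boundary rule.

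The fields $Y$ considered form a closed set, which contains the time-independent field $\nabla f_0$. This set is invariant under $\mathcal A$, so it contains $P$.

\smallskip\noindent\textit{Step 3. The time derivative in case (iii).} Let $Z(s)$ be the trajectory through $z=(x,v)$ at time $0$. Differentiate $f(t,z)=f_0(Z(-t))+\int_0^t\Gamma(f,f)(t-s,Z(-s))\,ds$ in $t$. We find that $h=\partial_tf$ satisfies (iii) and
\begin{equation}\label{ht}
(\partial_t+v\cdot\nabla_x+\nu[f])h=\Gamma_+(h,f)+\Gamma_+(f,h)-\nu[h]f,\qquad h(0)=\partial_tf_0 .
\end{equation}
By \eqref{sup}, the Picard map of \eqref{ht} is a contraction for $\|\cdot\|_*$. It preserves continuity on $[0,T]\times\D$, since $\partial_tf_0$ is continuous and satisfies (iii). So $h$ is continuous.

\smallskip\noindent\textit{Step 4. Zero velocity.} Let $f_0$ be $C^1$ near $\Omega\times\{0\}$, and let $x$ lie in a compact subset of $\Omega$. For small $v$ the trajectory stays away from the wall during $[0,T]$. From $|P|\lesssim|u|^{-q}$ with $q<3$ we get $|S[P]|\lesssim|v|^{-1}$, and then $|P|\lesssim|v|^{-1}$ by \eqref{ode}. Now $\int_{|u|<\varepsilon}|v-u|^{-1}|u|^{-1}du\lesssim\varepsilon$ uniformly in $v$. So the cutoff argument of Step 2 makes $S[P]$ continuous at $v=0$, and the same follows for $P$.
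\end{proof}

\section*{Appendix. The Gaussian exponent of the time derivative}

Since $f(t)=f_0+\int_0^t\partial_tf$, the next example shows that the bound on $\partial_tf$ in Theorem \ref{bb} cannot keep the exponent of the data. The data are independent of $x$ and even in $v$, so they satisfy both compatibility conditions.

\begin{proposition}
Let $B=|(v-u)\cdot\omega|$ and $0<\theta<\frac14$. There are smooth radial data $f_0^R(v)\ge0$ for which $\|f_0^R/e_\theta\|_\infty+\|\partial_tf_0^R/e_\theta\|_\infty+\|\nabla f_0^R\|_\infty$ stays bounded as $R\to\infty$, while $\|f^R(t)/e_\theta\|_\infty\to\infty$ for each small $t>0$.
\end{proposition}

\begin{proof}
Put $\M=\sqrt\mu\,e_\theta$, $\delta=R^{-3}$ and $\M_\delta=\M e^{\delta|v|^2}$. Let $\chi=\chi(|v|/R)$ be a cutoff equal to $1$ for $|v|\le R$ and to $0$ for $|v|\ge2R$. Define
\[
F_0=\chi\M_\delta+(1-\chi)\varrho\M,\qquad\varrho=\frac{\int\chi\M_\delta}{\int\chi\M}\in[1,1+C\delta].
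\]
Then $F_0=\varrho\M(1+g)$, with $\int\M g=0$ and $|g|\lesssim R^{-1}\mathbf 1_{|v|\le2R}$. Moreover
\[
\frac{\partial_tf_0}{e_\theta}=\varrho^2\iint B\M(u)\big[(1+g(u'))(1+g(v'))-(1+g(u))(1+g(v))\big].
\]
The terms containing $g(v)$ are bounded. So is the term $g(u)$, since $\int|v-u|\M g=\int(|v-u|-|v|)\M g$. The primed terms are bounded because the part of the collision sphere inside $\{|v'|\le2R\}$ has relative area $O(R/|u-v|)$. The bound on $\nabla f_0$ is clear.

By Lemma \ref{local}, the solutions $F$ exist on a common interval and are independent of $x$. Comparing $F$ with the stationary solution $\M_\delta$ by Lemma \ref{local}(a), we get
\[
\nu_F:=\iint BF(u)\le\iint B\M_\delta(u)+Ce^{-cR^2}\jv .
\]

The mean of $|u'|^4+|v'|^4$ over the collision sphere is $\frac12(|u|^2+|v|^2)^2+\frac16|u-v|^2|u+v|^2$, which is at most $\frac23(|u|^2+|v|^2)^2$. This gives the Povzner-type bound
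\[
\iint B\M_\delta(u)\big[|u'|^4+|v'|^4-|v|^4\big]\le C-c|v|^5\le CL^5-L|v|^4\qquad(L\ge1).
\]
Take $L=R^{1/5}$ and $\phi=R^{-2}e^{-Lt}|v|^4+R^{-1}e^{C_1t}\jv^2$. For $C_1$ large,
\[
\partial_t\phi\ge\iint B\M_\delta(u)\big[\phi(u')+\phi(v')-\phi(v)\big]+C\delta^{-1}e^{-cR^2}\jv .
\]
Since $e^{-s}\ge1-s$, the function $\underline F=\M_\delta e^{-\delta\phi}$ satisfies $\partial_t\underline F+\nu_F\underline F\le\iint B\underline F(u')\underline F(v')$. Also $\underline F(0)\le F_0$, since $F_0=\M_\delta$ for $|v|\le R$ and $F_0\ge\M$ everywhere.

Put $\underline f=\underline F/\sqrt\mu$. Then $h=(\underline f-f)_+$ satisfies $\partial_th\le\Gamma_+(h,\underline f)+\Gamma_+(f,h)$ and $h(0)=0$, so $h=0$ by \eqref{sup}. At $|v|=R^2$ we conclude that
\[
\frac{f}{e_\theta}=\frac F\M\ge e^{\delta(|v|^2-\phi)}\ge\exp\big(R-R^3e^{-R^{1/5}t}-C\big)\to\infty .\qedhere
\]
\end{proof}

No loss occurs near $\mu$. Suppose that $q_0$ is not zero almost everywhere and that $|f-\sqrt\mu|\le\varepsilon e_\theta$ with $\varepsilon$ small, as in \cite[Theorem 2]{G}. Then $\nu[f]\ge c\jv^\kappa$. Conservation of energy and Lemma \ref{grad} give $\Gamma_+(\sqrt\mu,e_\theta)\le e_\theta\,\Gamma_+(e_{1/4-\theta},1)\lesssim e_\theta$, and the same holds with the arguments exchanged. So the right side of \eqref{ht} is at most $C(1+\varepsilon\jv^\kappa)e_\theta\|h/e_\theta\|_\infty$. For $\lambda$ large, $C(1+\varepsilon\jv^\kappa)\le\frac12(\lambda+c\jv^\kappa)$, and the Picard map of \eqref{ht} is a contraction for $\sup e^{-\lambda t}|h|/e_\theta$. By uniqueness its fixed point is $\partial_tf$, so Theorem \ref{bb} holds with $\theta'=\theta$.

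\end{document}
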